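# A short proof of the Rosenthal inequality for geometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durmus, Moulines, Naumov and Samsonov bounded the $2q$-th moment of an additive functional of a geometrically ergodic Markov chain by the corresponding Gaussian moment plus an explicit remainder. We give a short proof of their inequality, with the same assumptions and constants, that uses no cumulants. The proof yields a two-sided bound with a smaller remainder. It also covers chains that contract in a weighted Wasserstein distance, and a further short argument gives a Bernstein-type inequality with a better exponent.

**Keywords:** Rosenthal inequality, Markov chains, geometric ergodicity

**MSC Classification:** 60E15, 60J05

## 1 Introduction

This paper is about moment bounds for sums along a Markov chain that satisfies a drift condition and a minorization condition. Sums of independent centered variables serve as the model. For them, Rosenthal's inequality [15] bounds the $2q$-th moment by a multiple of the $q$-th power of the variance, plus a term of lower order. The Gaussian moment appears for a simple reason: when the power of the sum is expanded, most of the weight falls on terms whose indices coincide in pairs.

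Now let $(X_\ell)_{\ell\ge0}$ be a Markov chain with kernel $Q$ and invariant distribution $\pi$, and put
$$
\bar g=g-\pi(g),\qquad S_n=\sum_{\ell=0}^{n-1}\bar g(X_\ell).
$$
Durmus, Moulines, Naumov and Samsonov [6, Theorem 1] proved a Rosenthal inequality for $S_n$ whose leading term is exactly the Gaussian moment. Their proof expresses moments through cumulants by the Leonov–Shiryaev formula. It then expresses cumulants through centered moments by a formula of Statulevičius, and counts tuples of times according to their largest gap.

We show that the pairing argument works directly. Order the $2q$ times and write each transition as $Q^r=\Pi+(Q^r-\Pi)$, where $\Pi h=\pi(h)$, as Naor, Rao and Regev [12] do for finite chains. Each $\Pi$ cuts the times into consecutive blocks. A term with $u$ blocks is of order $n^u$, and blocks of size one vanish. The only term with $q$ blocks is the one made of pairs. It equals the Gaussian moment, except that the $q$ intervals spanned by the pairs may not overlap. A union bound removes this restriction.

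Section 2 contains the statements and a discussion of earlier work. The main theorem is proved in Sections 3.1–3.3. Sections 3.4 and 3.5 prove two extensions and are not needed for it. We consider only the stationary chain, and do not revisit the coupling arguments by which [6] passes to other initial distributions.

**Notations.** The state space is $(\mathsf X,\mathcal X)$, and $\mathrm P_\pi$, $\mathrm E_\pi$, $\operatorname{Var}_\pi$ refer to the chain with $X_0\sim\pi$. For a measurable $U\ge1$, let $\|h\|_U=\sup|h|/U$, and let $\mathrm L_U$ be the set of measurable $h$ with $\|h\|_U<\infty$. For a signed measure $\mu$, let $\|\mu\|_U=\int U\,d|\mu|$. We write $\mathrm m_{\mathrm G,q}=(2q)!/(2^qq!)$ for the $2q$-th standard Gaussian moment and $\Gamma_k$ for the $k$-th cumulant, and we set $0^0=1$. Throughout, $n$ and $q$ are positive integers.

## 2 Main results

### 2.1 Geometrically $V$-ergodic Markov chains

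The assumptions are those of [6].

**A1.** $QV\le\lambda V+b$ for some measurable $V:\mathsf X\to[e,\infty)$, $\lambda\in(0,1)$ and $b\ge0$.

**A2.** For some integer $m\ge1$, $\epsilon\in(0,1)$ and $d \ge 0$ with $\lambda+2b/(1+d)<1$, the set $\{V\le d\}$ is $(m,\epsilon)$-small. That is, $Q^m(x,\cdot)\ge\epsilon\nu$ on this set for some probability measure $\nu$.

As in [6], they enter only through the standard convergence theorem [4, Theorem 19.4.1]. It states that $Q$ has a unique invariant distribution $\pi$, that $\pi(V)<\infty$, and that
$$
\|Q^r(x,\cdot)-\pi\|_V\le c\,\{V(x)+\pi(V)\}\,\rho^r\qquad(x\in\mathsf X,\ r=0,1,2,\dots).\tag{1}
$$
With $b_m=b(1-\lambda^m)/(1-\lambda)$, $\bar\lambda_m=\lambda^m+2b_m/(1+d)<1$ and $\bar b_m=\lambda^mb_m+d$, the constants $\rho\in(0,1)$ and $c$ are given by
$$
\log\rho=\frac{\log(1-\epsilon)\log\bar\lambda_m}{m\{\log(1-\epsilon)+\log\bar\lambda_m-\log\bar b_m\}},\qquad
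c=\rho^{-m}\Big\{\lambda^m+\frac{1-\lambda^m}{1-\lambda}\Big\}\Big\{1+\frac{\bar b_m}{(1-\epsilon)(1-\bar\lambda_m)}\Big\}.
$$
All we need from these formulas is $c\ge1/\rho$, which holds because both braces in $c$ are at least $1$. Set
$$
A=c\,\pi(V),\qquad \mathsf C_0=2A,\qquad \tau=1/\log(1/\rho).
$$
Let $\mathcal E_{u,q}$ be the set of $u$-tuples $\mathbf k=(k_1,\dots,k_u)$ of integers $k_i\ge2$ with sum $2q$. For real $\gamma$, define
$$
\mathrm B_\gamma(u,q)=\frac{(2q)!}{u!}\sum_{\mathbf k\in\mathcal E_{u,q}}\prod_{i=1}^u(k_i!)^{\gamma+2}.
$$

**Theorem 1** ([6, Theorem 1]). *Under A1 and A2, every $g\in\mathrm L_{V^{1/(2q)}}$ satisfies*
$$
\mathrm E_\pi[|S_n|^{2q}]\le \mathrm m_{\mathrm G,q}\{\operatorname{Var}_\pi(S_n)\}^q+\mathsf C_0^{2q}\,\|\bar g\|_{V^{1/(2q)}}^{2q}\sum_{u=1}^{q-1}\frac{\mathrm B_0(u,q)\,n^u}{\rho^{u/2}\log^{2q-u}(1/\rho)}.
$$

We obtain it from the following stronger statement.

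**Theorem 2.** *Assume A1 and A2. Let $\gamma,M\ge0$ be such that $\|\bar g\|_{V^{1/k}}^k\le M^k(k!)^\gamma$ for $2\le k\le2q$. Then*
$$
\Big|\mathrm E_\pi[S_n^{2q}]-\mathrm m_{\mathrm G,q}\{\operatorname{Var}_\pi(S_n)\}^q\Big|\le(eAM)^{2q}\sum_{u=1}^{q-1}\mathrm B_{\gamma-2}(u,q)\,n^u\tau^{2q-u}.\tag{2}
$$
*The bound remains true if $eA$ is replaced by $\mathsf C_0$ and $\mathrm B_{\gamma-2}$ by $\mathrm B_\gamma$.*

*Proof of Theorems 1 and 2.* See Sections 3.1–3.3.

The gain over Theorem 1 lies in the factorials. For instance, $\mathrm B_{-2}(1,q)=(2q)!$, whereas $\mathrm B_0(1,q)=\{(2q)!\}^3$.

**Remark 1.** Let $W=\log V$ and $g\in\mathrm L_{W^\gamma}$ with $\gamma\ge0$. Maximizing $w^\gamma e^{-w/k}$ over $w\ge0$ gives
$$
W^\gamma\le(\gamma k/e)^\gamma\,V^{1/k}.\tag{3}
$$
Since $(k/e)^k\le k!$, Theorem 2 applies with $M=\gamma^\gamma\|\bar g\|_{W^\gamma}$. This contains [6, Theorem 3], which has $(2\gamma)^\gamma$ in place of $\gamma^\gamma$.

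For these functions we also get a Bernstein-type inequality.

**Theorem 3.** *Assume A1 and A2. Let $\gamma\ge0$, $g\in\mathrm L_{W^\gamma}$ and $H=(2\gamma)^\gamma\mathsf C_0\|\bar g\|_{W^\gamma}$. Under $\mathrm P_\pi$,*
$$
|\Gamma_k(S_n)|\le(k!/2)^{1+\gamma}\,n\tau H^2\,(3\tau H)^{k-2}\qquad(k\ge2).\tag{4}
$$
*If $\operatorname{Var}_\pi(S_n)>0$ and $J=3\tau H\max\{1,\,n\tau H^2/\operatorname{Var}_\pi(S_n)\}$, then for $t\ge0$,*
$$
\mathrm P_\pi(|S_n|\ge t)\le2\exp\Big\{-\frac{t^2/2}{\operatorname{Var}_\pi(S_n)+J^{1/(1+\gamma)}\,t^{2-1/(1+\gamma)}}\Big\}.\tag{5}
$$

*Proof.* See Section 3.4.

The corresponding bound in [6, Theorem 5] has $3+\gamma$ in place of $1+\gamma$, and a different $J$. It too follows from (4), as we check in Section 3.4.

### 2.2 Chains contracting in a Wasserstein semi-metric

Let $V:\mathsf X\to[e,\infty)$ and $\mathsf c:\mathsf X^2\to[0,1]$ be measurable, and put $\bar V(x,x')=\{V(x)+V(x')\}/2$. The following condition replaces (1).

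**A3.** $Q$ has an invariant distribution $\pi$ with $\pi(V)<\infty$. There are a coupling kernel $\mathrm K$ of $Q$ and constants $\varsigma\ge1$, $\varrho\in(0,1)$ and $c_{\mathrm K}\ge1/\varrho$ such that, for all integers $r\ge0$ and rational $\alpha\in(0,1]$,
$$
\mathrm K^r(\mathsf c^{1/2}\bar V^{\alpha/2})\le\varsigma\,(c_{\mathrm K}\varrho^r)^\alpha\,\mathsf c^{1/2}\bar V^{\alpha/2}.
$$

This is the conclusion of the weak Harris theorem [6, Proposition 1], in the form in which that paper applies it, with $\varsigma=\kappa_{\mathrm K}^{m/2}$ in its notation. We take it as a hypothesis and do not reprove it.

Let $[h]_\theta$ be the least $C$ such that $|h|\le CV^\theta$ and $|h(x)-h(x')|\le C\,\mathsf c^{1/2}(x,x')\bar V^\theta(x,x')$ for all $x,x'$.

**Theorem 4.** *Under A3, Theorem 2 holds with $[\bar g]_{1/(2k)}$ in place of $\|\bar g\|_{V^{1/k}}$, with $\varrho$ in place of $\rho$, and with $A'=\varsigma c_{\mathrm K}\{2\pi(V)\}^{1/2}$ in place of $A$.*

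*Proof.* See Section 3.5.

The constant $\mathsf C_1$ of [6] equals $2A'$. Taking $\gamma=0$ and $M=[\bar g]_{1/(4q)}$ therefore gives the inequality of [6, Theorem 7]. By (3) and concavity, $M=(2\gamma)^\gamma[\bar g]_{1,W^\gamma}$ gives that of [6, Theorem 9]. Here $[\cdot]_{1,W^\gamma}$ is defined like $[\cdot]_1$, with $W^\gamma$ in place of $V$.

### 2.3 Related works

The closest argument is that of Naor, Rao and Regev [12]; see also Rao [14]. For finite chains with an $L^2$ spectral gap, they order the times, split off $\Pi$, vary the exponent of the norm along each block, and count the positions of the blocks. We borrow all four steps. They bound every term in absolute value, which gives a variance proxy and an unspecified universal constant. What we add is an exact form of the expansion in continuous time, a choice of weights suited to the $V$-norm, and the comparison of the pair term with the Gaussian moment.

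The block functions below are the centered moments, or Boolean cumulants, of [16]. In [6], following [5], they are converted into classical cumulants. The same conversion is used for Markov chains in [8, 9, 17]. Our proof of Theorem 1 avoids it. The interpolation estimate (7) also appears in [6], and we include its short proof.

Durmus, Moulines, Naumov, Samsonov and Sheshukova [7] prove Rosenthal inequalities by repeated use of the Poisson equation and Pinelis's martingale inequality [13]. Their leading term carries a universal constant, and their bound on the $2q$-th moment requires $g\in\mathrm L_{V^{1/(4q)}}$. It therefore does not imply Theorem 1.

Bernstein-type inequalities have been obtained by regeneration in [1, 11] and by resolvent estimates in [18]. The tail exponent $1/(1+\gamma)$ is already in [1] for strongly aperiodic chains. Our induction in Section 3.4 is modelled on the treatment of ratios of partition functions in cluster expansions, as in [3].

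## 3 Proofs

### 3.1 Expansion into blocks

For real $t\ge0$ put $Y_t=\bar g(X_{\lfloor t\rfloor})$, so that $S_n=\int_0^nY_t\,dt$. In continuous time, ties between the times form a null set. Hence
$$
\mathrm E_\pi[S_n^{2q}]=(2q)!\int_{0<t_1<\dots<t_{2q}<n}\mathrm E_\pi[Y_{t_1}\cdots Y_{t_{2q}}]\,dt .
$$
For ordered times write $r_j=\lfloor t_{j+1}\rfloor-\lfloor t_j\rfloor$. By the Markov property, the integrand equals $\pi(\bar g\,Q^{r_1}\bar g\cdots Q^{r_{2q-1}}\bar g)$, where each operator acts on everything to its right.

Let $R_r=Q^r-\Pi$, with $Q^0$ the identity, and define the block function
$$
\beta(t_1,\dots,t_k)=\pi(\bar g\,R_{r_1}\bar g\cdots R_{r_{k-1}}\bar g).
$$
Substitute $Q^{r_j}=R_{r_j}+\Pi$ and multiply out. Each $\Pi$ turns the function on its right into a constant, which factors out. So every term is a product of values of $\beta$ on consecutive blocks of times. A block of size one contributes $\pi(\bar g)=0$. Therefore
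$$
\mathrm E_\pi[S_n^{2q}]=(2q)!\sum_{u=1}^q\sum_{\mathbf k\in\mathcal E_{u,q}}I(\mathbf k),\qquad
I(\mathbf k)=\int_{0<t_1<\dots<t_{2q}<n}\ \prod_{i=1}^u\beta(\mathbf t_i)\,dt,\tag{6}
$$
where $\mathbf t_1,\dots,\mathbf t_u$ are the consecutive blocks of $(t_1,\dots,t_{2q})$ of sizes $k_1,\dots,k_u$. For $g\in\mathrm L_{V^{1/(2q)}}$, all functions that occur here lie in $\mathrm L_V$ by (7) below, so all integrals converge.

### 3.2 Bound on one block

Let $\mu=Q^r(x,\cdot)-\pi$. Then $|\mu|(\mathsf X)\le2$. Since $V(x)$ and $\pi(V)$ are at least $2$, their sum is at most their product, so (1) gives $|\mu|(V)\le A\rho^rV(x)$. For $0<\alpha\le1$, Hölder's inequality gives $|\mu|(V^\alpha)\le2^{1-\alpha}|\mu|(V)^\alpha$. Thus
$$
\|R_rh\|_{V^\alpha}\le2^{1-\alpha}(A\rho^r)^\alpha\,\|h\|_{V^\alpha}.\tag{7}
$$

**Lemma 1.** *Let $k\ge2$, $g\in\mathrm L_{V^{1/k}}$ and $t_1\le\dots\le t_k$. Put $s_j=t_{j+1}-t_j$ and $\alpha_j=1-j/k$. Then*
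$$
|\beta(t_1,\dots,t_k)|\le\big(A\|\bar g\|_{V^{1/k}}\big)^k\prod_{j=1}^{k-1}e^{-\alpha_js_j/\tau}.
$$

*Proof.* By homogeneity, assume $|\bar g|\le V^{1/k}$. Read the definition of $\beta$ from right to left. Each factor $\bar g$ raises the exponent of $V$ by $1/k$, so $R_{r_j}$ acts on a function in $\mathrm L_{V^{\alpha_j}}$. Since $r_j\ge s_j-1$ and $1/\rho\le c$, we have $\rho^{r_j}\le c\,e^{-s_j/\tau}$. By (7),
$$
|\beta(t_1,\dots,t_k)|\le\pi(V)\prod_{j=1}^{k-1}2^{1-\alpha_j}(cA)^{\alpha_j}e^{-\alpha_js_j/\tau}
=\pi(V)\,(2cA)^{(k-1)/2}\prod_{j=1}^{k-1}e^{-\alpha_js_j/\tau}.
$$
Finally, $\pi(V)\le A$ and $2c\le A$. ∎

### 3.3 Proof of Theorems 1 and 2

For $q=1$ both sides of (2) vanish, so let $q\ge2$. Denote the right-hand side of (2) by $\Delta$, and put $w_k=(AM)^k(k!)^\gamma$.

*Terms with fewer than $q$ blocks.* By Lemma 1, integrating a block of size $k$ over its gaps $s_1,\dots,s_{k-1}>0$ gives at most
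$$
w_k\prod_{j=1}^{k-1}\frac{\tau}{\alpha_j}=w_k\,\tau^{k-1}\frac{k^{k-1}}{(k-1)!}\le w_k\,(e\tau)^{k-1}.
$$
In $I(\mathbf k)$, take as variables the first time of each block and the gaps inside the blocks. The first times are ordered, so they range over a set of volume at most $n^u/u!$. Hence
$$
|I(\mathbf k)|\le\frac{n^u}{u!}\,(e\tau)^{2q-u}\prod_{i=1}^uw_{k_i}.
$$
By the definition of $\mathrm B_{\gamma-2}$, the terms of (6) with $u\le q-1$ therefore total at most $\Delta/e$ in absolute value.

*The term with $q$ blocks.* Here $\mathbf k=(2,\dots,2)$. Let $\mathsf D=\{(t,s):0<t<t+s<n\}$. The case $q=1$ of (6) reads $\operatorname{Var}_\pi(S_n)=2\int_{\mathsf D}\beta(t,t+s)\,dt\,ds$. Consequently
$$
\mathrm m_{\mathrm G,q}\{\operatorname{Var}_\pi(S_n)\}^q=\frac{(2q)!}{q!}\int_{\mathsf D^q}\prod_{i=1}^q\beta(t_i,t_i+s_i)\,dt_i\,ds_i.\tag{8}
$$
Disjoint intervals can be listed from left to right in exactly one way. So $(2q)!\,I(2,\dots,2)$ is the right-hand side of (8) with the integral restricted to disjoint intervals $[t_i,t_i+s_i]$.

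It remains to bound the contribution of overlapping intervals. By Lemma 1, $|\beta(t,t+s)|\le w_2e^{-s/(2\tau)}$. This bound has total mass $2\tau nw_2$ on $(0,n)\times(0,\infty)$. After normalization, it is the density of a uniform $t$ and an independent exponential $s$ of mean $2\tau$.

Take $q$ independent intervals with this law. If two of them meet, then $t_j\in[t_i,t_i+s_i]$ for one of the $q(q-1)$ ordered pairs $i\ne j$. Each such event has probability at most $2\tau/n$. Therefore
$$
\Big|(2q)!\,I(2,\dots,2)-\mathrm m_{\mathrm G,q}\{\operatorname{Var}_\pi(S_n)\}^q\Big|\le\frac{(2q)!}{q!}\,q(q-1)\,\frac{2\tau}{n}\,(2\tau nw_2)^q.\tag{9}
$$
The set $\mathcal E_{q-1,q}$ contains the $q-1$ permutations of $(4,2,\dots,2)$, and $k!\ge2^{k/2}$ for $k\ge2$. Hence
$$
\mathrm B_{\gamma-2}(q-1,q)\ge\frac{(2q)!}{(q-1)!}\,(q-1)\,2^{\gamma q}.
$$
Comparing with the term $u=q-1$ of $\Delta$, we see that (9) is at most $2^{q+1}e^{-2q}\Delta\le\Delta/2$. Since $1/e+1/2<1$, this proves (2).

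*The constants of Theorem 1.* For $k\ge2$ we have $(e/2)^k\le2^k\le(k!)^2$. Thus
$$
(eA)^{2q}\,\mathrm B_{\gamma-2}(u,q)\le\mathsf C_0^{2q}\,\mathrm B_\gamma(u,q),
$$
which is the last assertion of Theorem 2. Since $V\ge1$, we may take $\gamma=0$ and $M=\|\bar g\|_{V^{1/(2q)}}$. As $\rho^{-u/2}\ge1$, Theorem 1 follows. ∎

### 3.4 Proof of Theorem 3

Fix $k\ge2$ and put $D=\|\bar g\|_{V^{1/(2k)}}$. For a block of size $\ell\le k$, argue as in Lemma 1, but start from $\|\bar g\|_{V^{1/2}}\le D$ and raise the exponent by $1/(2k)$ at each step. All exponents then lie in $[1/2,1]$. There the constant in (7) is at most $A\rho^{r/2}$, because $A\ge2$. Since $\sum_jr_j\ge t_\ell-t_1-1$ and $\pi(V)\rho^{-1/2}\le A$,
$$
|\beta(t_1,\dots,t_\ell)|\le(AD)^\ell\,e^{-(t_\ell-t_1)/(2\tau)}\qquad(2\le\ell\le k).\tag{10}
$$

Consider the formal power series in $z$
$$
F(t)=\sum_{p\ge0}\frac{z^p}{p!}\,\mathrm E_\pi\Big[\Big(\int_0^tY_s\,ds\Big)^p\Big].
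$$
Its coefficients are continuous and piecewise polynomial in $t$. The expansion (6) holds for every order $p$ and every real horizon. Splitting off the last block gives
$$
F(t)=1+\sum_{\ell\ge2}z^\ell\int_{0<t_1<\dots<t_\ell<t}F(t_1)\,\beta(t_1,\dots,t_\ell)\,dt_1\cdots dt_\ell .
$$
Differentiate in $t$ and divide by $F(t)$. For almost every $t$, the series $\phi=\partial_t\log F$ satisfies
$$
\phi(t)=\sum_{\ell\ge2}z^\ell\int_{0<t_1<\dots<t_{\ell-1}<t}\beta(t_1,\dots,t_{\ell-1},t)\exp\Big(-\int_{t_1}^t\phi(s)\,ds\Big)\,dt_1\cdots dt_{\ell-1}.
$$
Let $\Phi$ be the series in $z$, without constant term, defined by
$$
\Phi=\sum_{\ell\ge2}(ADz)^\ell\Big(\int_0^\infty e^{-s/(2\tau)}e^{s\Phi}\,ds\Big)^{\ell-1}.
$$
In both equations, the coefficient of $z^j$ on the right involves only coefficients of order at most $j-2$ of the unknown. The length $t-t_1$ is the sum of the $\ell-1$ gaps. So (10) and induction on $j$ give $|[z^j]\phi(t)|\le[z^j]\Phi$ for $j\le k$, where $[z^j]$ denotes the coefficient of $z^j$.

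With $y=2\tau ADz$ and $\Psi=2\tau\Phi$, the equation for $\Phi$ becomes
$$
\Psi=\sum_{\ell\ge2}y^\ell(1-\Psi)^{1-\ell},\qquad\text{that is,}\qquad\Psi=y^2+y\Psi+\Psi^2 .
$$
Thus $\Psi/y^2$ is the generating function of Motzkin paths, the nonnegative walks from $0$ to $0$ with steps in $\{-1,0,1\}$. In particular $[y^k]\Psi\le3^{k-2}$. Hence
$$
|\Gamma_k(S_n)|=k!\,\Big|\int_0^n[z^k]\phi(t)\,dt\Big|\le\frac{k!}{2}\,n\,3^{k-2}\,\tau^{k-1}(2AD)^k .
$$
By (3) and $(k/e)^k\le k!/2$, we have $(2AD)^k\le H^k(k!/2)^\gamma$. This proves (4).

For the tail bound we use the lemma of Bentkus and Rudzkis [2]; see also [16, Lemma 2.4] and the survey [10]. It states that if $Z$ is centered, $\eta\ge1$, and $|\Gamma_k(Z)|\le(k!/2)^\eta\operatorname{Var}(Z)J^{k-2}$ for all $k\ge3$, then
$$
\mathrm P(|Z|\ge t)\le2\exp\Big\{-\frac{t^2/2}{\operatorname{Var}(Z)+J^{1/\eta}t^{2-1/\eta}}\Big\}\qquad(t\ge0).
$$
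By (4), the hypothesis holds for $Z=S_n$ with $\eta=1+\gamma$, and (5) follows. ∎

To recover [6, Theorem 5], put $\theta=(2\gamma)^\gamma$ and $H_0=\mathsf C_0\|\bar g\|_{W^\gamma}$. The constant used there is
$$
J_*=2\theta^3\tau H_0\max\{1,\,n\rho^{-1/2}\tau H_0^2/\operatorname{Var}_\pi(S_n)\}.
$$
Since $\theta^{-2}\le e^{1/e}<2$, we have $(3/2)^{k-2}\theta^{6-2k}\le3^{k-2}\le(k!/2)^2$ for $k\ge3$. So (4) also gives the hypothesis of the lemma with $\eta=3+\gamma$ and $J=J_*$.

### 3.5 Proof of Theorem 4

Sections 3.1 and 3.3 use the chain only through the Markov property and the bounds of Section 3.2. It suffices to supply the analogues of those bounds.

Write the increment of a product as the sum of two terms, each being the increment of one factor times the average of the other. By concavity, $\{V^\theta(x)+V^\theta(x')\}/2\le\bar V^\theta(x,x')$ for $\theta \le 1$. Hence
$$
[hh']_{\theta+\theta'}\le2\,[h]_\theta\,[h']_{\theta'}\qquad(0<\theta,\theta'\le1).
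$$
Next, A3 gives
$$
|Q^rh(x)-Q^rh(x')|\le[h]_{\alpha/2}\,\varsigma\,(c_{\mathrm K}\varrho^r)^\alpha\,\mathsf c^{1/2}(x,x')\,\bar V^{\alpha/2}(x,x').
$$
Integrate in $x'$ against $\pi$, and use $\mathsf c\le1$, Jensen's inequality and $V(x)+\pi(V)\le V(x)\pi(V)$. Together with the last display, this yields
$$
[R_rh]_{\alpha/2}\le\varsigma\,\{\pi(V)/2\}^{1/2}(c_{\mathrm K}\varrho^r)^\alpha\,[h]_{\alpha/2}.
$$
Now let $[\bar g]_{1/(2k)}\le1$ and $\tau=1/\log(1/\varrho)$, and read $\beta$ from right to left as in Lemma 1. Since $\varrho^{r_j}\le c_{\mathrm K}e^{-s_j/\tau}$ and $\sum_j2\alpha_j=k-1$,
$$
|\beta(t_1,\dots,t_k)|\le\pi(V^{1/2})\prod_{j=1}^{k-1}\varsigma\{2\pi(V)\}^{1/2}c_{\mathrm K}^{2\alpha_j}e^{-\alpha_js_j/\tau}\le(A')^k\prod_{j=1}^{k-1}e^{-\alpha_js_j/\tau}.
$$
This is Lemma 1 with the stated replacements. ∎
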